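\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\oR}{\mathscr R}
\newcommand{\oL}{\mathscr L}
\newcommand{\oM}{\mathscr M}
\newcommand{\oN}{\mathscr N}
\newcommand{\oJ}{\mathscr J}
\newcommand{\oX}{\mathscr X}
\newcommand{\oY}{\mathscr Y}
\newcommand{\oZ}{\mathscr Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[3D integrability from cuspidal root vectors]{Tetrahedron and 3D Reflection Equations from\\ Cuspidal Root Vectors of Quantum Superalgebras}
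\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yoneyama showed that transition matrices of PBW bases of quantum superalgebras of type A and B solve the tetrahedron equation and the 3D reflection equation, with explicit sign factors for some Dynkin diagrams. We give a short proof of this theorem, signs included, for all diagrams at once. The higher-order relations on which the original proof rests are replaced by one lemma: a nonzero element that is stable with respect to a suitable linear functional has the weight of a root and is unique up to a scalar. Each equation then says that one product of rank 2 matrices is an involution. We also rederive the matrix elements of the 3D L, M, N, X and Y, the last two by a single computation.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background}
Integrability in three dimensions is governed by the tetrahedron equation \cite{Zam} in the bulk and by the 3D reflection equation \cite{IK} at a boundary:
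\begin{gather}
\oR_{123}\oR_{145}\oR_{246}\oR_{356}=\oR_{356}\oR_{246}\oR_{145}\oR_{123},\label{te}\\
\oR_{456}\oR_{489}\oJ_{3579}\oR_{269}\oR_{258}\oJ_{1678}\oJ_{1234}
=\oJ_{1234}\oJ_{1678}\oR_{258}\oR_{269}\oJ_{3579}\oR_{489}\oR_{456}.\label{re}
\end{gather}
Solutions on Fock spaces, the 3D R and 3D J, were found as intertwiners for quantized coordinate rings \cite{KV,KO12,KO13}. They were then recognized as transition matrices between PBW bases of rank 2 quantum algebras \cite{Ser,KOY}.

Yoneyama \cite{Y} extended the PBW picture to $\mathfrak{sl}(m|n)$ and $\mathfrak{osp}(2m+1|2n)$. In rank 2 he recovered the 3D L of Bazhanov and Sergeev \cite{BS} and its mirror image M, and found new operators N, X, Y and Z. His main theorem attaches to every rank 3 diagram of type A an equation of the form \eqref{te} among these operators, and to every rank 3 diagram of type B an equation of the form \eqref{re}. For some diagrams the equations contain sign factors.

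\subsection{Motivation}
The proof in \cite{Y} reorders a PBW monomial along two chains of rank 2 transformations. At each step two composite root vectors must be shown to satisfy the relations of a rank 2 algebra. This is done through 34 higher-order relations and their mirror images, derived from the $q$-Jacobi identity and from commutation lemmas of \cite{Yam}. The formula for the 3D X takes a further appendix of recurrences.

One could appeal instead to the Lusztig isomorphisms along the Weyl groupoid \cite{Hec}. That route needs the whole quantum superalgebra for every diagram reached by odd reflections. Moreover, the braid relations of \cite{Hec} hold up to diagonal automorphisms, which would have to be computed to obtain the signs. We look for an argument that stays inside one nilpotent subalgebra and makes the higher-order relations automatic.

\subsection{Main achievements}
We prove Yoneyama's equations as Theorems \ref{thmA} and \ref{thmB}, and his rank 2 formulae as Theorems \ref{rk2A} and \ref{rk2B}. There are three observations.

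First, consider the roots on which a linear functional vanishes. In the orders we meet they form a block of rank 2. Modulo terms on which the functional is positive, the two outer root vectors of the block are primitive, and hence so are their Serre elements. A short argument with the bilinear form shows that such an element vanishes unless its weight is a root (Lemma \ref{key}). This gives every rank 2 relation we need, with no distinction between parities. The signs are read off from the coefficient of a single word.

Second, the rank 3 transition matrix is the matrix of an anti-involution. Once it is written as a product of involutions, it also equals the product in the opposite order. One chain therefore suffices.

Third, the monomials relevant to the 3D X and Y split into triplets and singlets under the adjoint action of $e_2$. The anti-involution acts in the same way on all triplets and fixes the singlets.

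The proof uses only Yamane's construction of the algebra and his PBW theorem for one order (Theorem \ref{yam}), which is already needed to define the transition matrices. It uses no lemma of \cite{Y}, no Lusztig isomorphism and no coordinate ring.

The statements, and the chains of orders that we follow, are Yoneyama's. The notion of cuspidality comes from the theory of KLR algebras \cite{KR,McN}. Its description by linear functionals, and the restriction to rank 2 faces, are modelled on \cite{BKT,TW}. Root vectors are expressed by words in \cite{Lec,CHW}, and Lemma \ref{word} is a case of those computations. For convex orders and coproducts in Nichols algebras see \cite{Ang}. Our contribution is to turn these ideas into an elementary proof of the two equations with their exact signs.

\subsection{Outline}
Section \ref{s2} recalls the algebras and contains the general argument. Section \ref{s3} names the 3D operators. Sections \ref{s4} and \ref{s5} treat type A and type B, each first in rank 2 and then in rank 3. The rank 3 arguments do not use the explicit rank 2 formulae.

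\section{Quantum superalgebras of type A and B}\label{s2}
\subsection{Root data}
Fix parities $p_1,\dots,p_N\in\{0,1\}$ and a sign $s=\pm1$. Let $\ep_1,\dots,\ep_N$ be an orthogonal basis with $(\ep_a,\ep_a)=s_a=s(-1)^{p_a}$, and extend $p(\ep_a)=p_a$ additively modulo $2$. The simple roots are $\al_a=\ep_a-\ep_{a+1}$ for $a<N$, together with $\al_N=\ep_N$ in type B. The rank is denoted by $r$. These choices give all the Dynkin diagrams of $\mathfrak{sl}(m|n)$ and $\mathfrak{osp}(2m+1|2n)$.

By a \emph{root} we always mean a reduced positive root. These are the $\ep_a-\ep_b$ with $a<b$, and in type B also the $\ep_a$ and the $\ep_a+\ep_b$ with $a<b$. To them we attach the words
\[
w(\ep_a-\ep_b)=a,a+1,\dots,b-1,\qquad w(\ep_a)=a,\dots,r,\qquad w(\ep_a+\ep_b)=a,\dots,r,r,\dots,b .
\]
The \emph{standard order} puts $\be<\be'$ if $w(\be)$ has the larger first letter, or if the first letters agree and $w(\be)$ is longer. A root is isotropic if $(\be,\be)=0$.

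\subsection{Quantum superalgebras and PBW bases}
We work over $\mathbb C(q^{1/2})$. Put $\kappa=q^{1/2}+q^{-1/2}$ and
\[
\chi(\mu,\nu)=(-1)^{p(\mu)p(\nu)}q^{-(\mu,\nu)},\qquad [x,y]=xy-\chi(x,y)\,yx .
\]
Inside $\chi$ and $(\ ,\al_i)$, a homogeneous element or a word stands for its weight. For example, $\chi(23,1)=\chi(\al_2+\al_3,\al_1)$.

Let $F$ be the free algebra on generators $e_i$ of weight $\al_i$. Give $F\otimes F$ the product $(x\otimes y)(x'\otimes y')=\chi(y,x')\,xx'\otimes yy'$, and let $\Delta$ be the homomorphism with $\Delta e_i=e_i\otimes1+1\otimes e_i$. There is a unique symmetric bilinear form on $F$ with $(1,1)=1$, $(e_i,e_j)=\delta_{ij}$ and $(x,yz)=(\Delta x,y\otimes z)$. Let $U$ be the quotient of $F$ by its radical. Then $\Delta$ descends to $U$, and the form on $U$ is nondegenerate. The anti-involution $\sigma$ fixing each $e_i$ preserves the form, so it also descends to $U$. It satisfies $\sigma[x,y]=[\sigma y,\sigma x]$. For all this see \cite{Yam} and \cite[\S2]{CHW}.

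We write $e_{12}=[e_1,e_2]$, $e_{(12)3}=[e_{12},e_3]$, and so on. In type B, a symbol in which the letter $r$ occurs twice carries an extra factor $\kappa^{-1}$. The \emph{standard root vector} $e_\be$ is the symbol obtained by bracketing $w(\be)$ from the left. For $x$ of weight $\be$ put $x^{(n)}=x^n/[1]_\be\cdots[n]_\be$, where
\[
[k]_\be=\frac{(\pi q^{d})^k-q^{-dk}}{\pi q^{d}-q^{-d}},\qquad d=\frac{(\be,\be)}2,\quad \pi=(-1)^{p(\be)} .
\]
For isotropic $\be$ only the exponents $n=0,1$ are allowed, and $x^{(n)}=x^n$.

\begin{theorem}[Yamane {\cite[Proposition 10.4.1]{Yam}}; see also \cite{CHW}]\label{yam}
The algebra $U$ is presented by the quantum Serre relations and Yamane's additional relations; thus it is the nilpotent subalgebra $U_q^+$ studied in \cite{Y}. The monomials $e^{\ba}=\prod_\be e_\be^{(a_\be)}$, taken in the standard order, form a basis of $U$.
\end{theorem}

Yamane's basis is the image of ours under $\sigma$, up to scalars and $q\to q^{-1}$. We need the presentation only in rank 2. There it consists of one relation for each $i$, with $j\ne i$:
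\begin{equation}\label{serre}
e_i^2=0\ \ \text{if $\al_i$ is isotropic},\qquad (\operatorname{ad}e_i)^ne_j=0\ \ \text{otherwise}.
\end{equation}
Here $\operatorname{ad}x=[x,\ ]$, with $n=3$ for $i=2$ in type B and $n=2$ in the other cases. The two left-hand sides have incomparable weights. So each has minimal weight in the radical, and is therefore primitive in $F$.

The \emph{transition matrix} $T$ of $U$ is defined by
\begin{equation}\label{T}
e^{\ba}=\sum_{\bb}T^{\ba}_{\bb}\,\sigma(e^{\bb}).
\end{equation}
Applying $\sigma$ shows that $T^2=1$. We regard $T$ as the operator $|\bb\ra\mapsto\sum_\ba T^\ba_\bb|\ba\ra$ on a tensor product of Fock spaces, one for each root, fermionic exactly for the isotropic roots. The number operator of the $k$-th factor is $n_k$.

We also allow the rank 2 type $A_1\times A_1$, with $(\al_1,\al_2)=0$. Its relations are $[e_1,e_2]=0$, and $e_i^2=0$ for isotropic $\al_i$. These are again primitive. Its root vectors are $e_2,e_1$, and $T=(-1)^{p(\al_1)p(\al_2)n_1n_2}$.

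\subsection{Cuspidal root vectors}
\begin{definition}
Let $x\in U_\ga$ with $\ga\neq0$, and let $\theta$ be a real linear functional on the weights.
\begin{enumerate}
\item A \emph{cut} of $x$ is a pair $(\mu,\nu)$ of nonzero weights with $(x,U_\mu U_\nu)\ne0$. Equivalently, $\Delta x$ has a nonzero component in $U_\mu\otimes U_\nu$.
\item The element $x$ is \emph{$\theta$-stable} if $\theta(\ga)=0$ and $\theta(\mu)>0$ for every cut $(\mu,\nu)$.
\item A \emph{PBW system} is a total order on the roots together with elements $E_\be\in U_\be$ whose ordered monomials $\prod E_\be^{(a_\be)}$ form a basis. It is \emph{cuspidal} if, for every cut $(\mu,\nu)$ of every $E_\be$, the weight $\mu$ is a sum of roots $>\be$ and $\nu$ is a sum of roots $<\be$.
\item The functional $\theta$ is \emph{adapted} to an order if the sign of $\theta(\be)$ is weakly increasing in $\be$.
\end{enumerate}
\end{definition}

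The cuts of $\sigma x$ are those of $x$ with the entries exchanged. The following is immediate from the definitions.
\begin{equation}\label{ends}
\parbox{0.85\textwidth}{If the system is cuspidal, $\theta$ is adapted, and $\be$ is the first or the last root with $\theta(\be)=0$, then $E_\be$ is $\theta$-stable.}
\end{equation}

\begin{lemma}\label{key}
Let $(E_\be)$ be a PBW system, let $\theta$ be adapted to it, and let $x\in U_\ga$ be nonzero and $\theta$-stable.
\begin{enumerate}
\item The weight $\ga$ is a root, and every $\theta$-stable element of $U_\ga$ is a multiple of $x$.
\item For each cut $(\mu,\nu)$ of $x$, the weight $\mu$ is a sum of roots with $\theta>0$, and $\nu$ is a sum of roots with $\theta<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $m$ be an ordered monomial with at least two factors, the first being $E_\be$. If $(x,m)\ne0$, then $(\be,\ga-\be)$ is a cut, so $\theta(\be)>0$. As $\theta$ is adapted, it is positive on all factors of $m$. This contradicts $\theta(\ga)=0$. Hence a stable element is orthogonal to every ordered monomial except possibly $E_\ga$. By nondegeneracy, $\ga$ is a root and $(\ ,E_\ga)$ is injective on the space of stable elements of $U_\ga$.

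(2) There are ordered monomials $m\in U_\mu$ and $m'\in U_\nu$ with $(x,mm')\ne0$. As in (1), $\theta$ is positive on the first factor of $m$, hence on all of them. Likewise it is negative on the last factor of $m'$, hence on all of them.
\end{proof}

For a word $w$ let $\varphi_w(x)$ be the coefficient of $w$ in $x\in F$.

\begin{lemma}\label{word}
The functional $(e_\be,\ )$ is a nonzero multiple of $\varphi_{w(\be)}$. Consequently $\varphi_{w(\be)}$ is defined on $U$, and the standard root vectors form a cuspidal PBW system.
\end{lemma}
\begin{proof}
We use induction on the length. Write $w(\be)=wi$ and suppose $(x,\ )=\varphi_w$. The definition of $\Delta$ gives
\[
([x,e_i],\ )=\sum_{w=w'w''}\chi(w'',\al_i)\bigl(1-q^{-2(w',\al_i)}\bigr)\varphi_{w'iw''}.
\]
Let $a$ be the first letter of $w$, so $a<i$. If $i$ does not occur in $w$, or if $i=r$, only the prefix $w'$ of weight $\ep_a-\ep_i$ contributes, and it gives the word $wi$. Otherwise the contributing prefixes are $w$ itself and those of weights $\ep_a-\ep_i$ and $\ep_a-\ep_{i+1}$. The last two give the same word, with total coefficient proportional to
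\[
\chi(\al_i,\al_i)(1-q^{2s_i})+1-q^{-2s_{i+1}}.
\]
This is zero, since $\chi(\al_i,\al_i)$ equals $q^{-2s_i}$ if $s_i=s_{i+1}$ and equals $-1$ if $s_i=-s_{i+1}$.

The cuts of $e_\be$ thus come from the factorizations of $w(\be)$. A proper prefix is the word of a later root. The letters of a proper suffix exceed $a$, so they are earlier simple roots.
\end{proof}

\subsection{Rank 2 moves}
The next proposition replaces the higher-order relations.

\begin{proposition}\label{move}
Let $(E_\be)$ be a cuspidal PBW system and let $\theta$ be adapted to it. Suppose that the roots with $\theta=0$, in increasing order, form a block
\[
\Psi=(\ga_2,\ga_1),\qquad(\ga_2,\ga_1+\ga_2,\ga_1)\qquad\text{or}\qquad(\ga_2,\ga_1+2\ga_2,\ga_1+\ga_2,\ga_1),
\]
where $\ga_1,\ga_2$, with their parities and inner products, are the simple roots of a rank 2 algebra $U_\Psi$ of type $A_1\times A_1$, A or B respectively. Put $x_i=E_{\ga_i}$.
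\begin{enumerate}
\item There is a homomorphism $\iota:U_\Psi\to U$ with $\iota(e_i)=x_i$.
\item The standard root vectors of $U_\Psi$ satisfy $\iota(e_\be)=c_\be E_\be$ for some scalars $c_\be$.
\item Suppose that all $c_\be\ne0$. Reverse the block and replace $E_\be$ by $\iota(\sigma e_\be)$ for $\be\in\Psi$. The result is a cuspidal PBW system. The matrix expressing the old monomials in the new ones is $\bigl(\prod_{\be\in\Psi} c_\be^{-n_\be}\bigr)T_\Psi$, where $T_\Psi$ is the transition matrix of $U_\Psi$.
\end{enumerate}
\end{proposition}
\begin{proof}
Define $\iota$ first on the free algebra. The space $I=\bigoplus_{\theta(\mu)>0}U_\mu\otimes U$ is an ideal in the algebra $\bigoplus_{\theta(\mu)\ge0}U_\mu\otimes U$. By \eqref{ends}, $x_1$ and $x_2$ are primitive modulo $I$. Therefore
\begin{equation}\label{cong}
\Delta(\iota f)\equiv(\iota\otimes\iota)\Delta f\pmod I\qquad\text{for all } f.
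\end{equation}

(1) A defining relation $f$ of $U_\Psi$ is primitive, so $\iota f$ is $\theta$-stable by \eqref{cong}. Its weight is killed by $\theta$ and is not in $\Psi$, so it is not a root. Lemma \ref{key}(1) gives $\iota f=0$.

(2) For $\be=a\ga_1+b\ga_2\in\Psi$ choose a functional $\eta$ with $\eta(\ga_1)=b$ and $\eta(\ga_2)=-a$. For small $\delta>0$, the functional $\theta+\delta\eta$ is adapted and kills no root but $\be$. So $E_\be$ is stable for it by \eqref{ends}. By \eqref{cong}, a cut $(\mu,\nu)$ of $\iota(e_\be)$ either has $\theta(\mu)>0$ or is a cut of $e_\be$. In the second case $\theta(\mu)=0$, and $\eta(\mu)>0$ by Lemma \ref{word} for $U_\Psi$. Hence $\iota(e_\be)$ is also stable for $\theta+\delta\eta$, and Lemma \ref{key}(1) applies.

(3) Apply $\iota$ to \eqref{T} for $U_\Psi$. This gives the stated matrix, which is invertible, so the new monomials form a basis. A root outside $\Psi$ keeps its vector and its sets of earlier and later roots. For $\be\in\Psi$, the functional $\theta-\delta\eta$ is adapted to the new order and kills no root but $\be$. As in (2), $\iota(\sigma e_\be)$ is stable for it. Lemma \ref{key}(2), applied to the new system, gives cuspidality.
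\end{proof}

It remains to find the scalars $c_\be$. For this we compare the coefficients of one word. In rank 3 put
\[
\rho_1=p(\al_1)p(\al_3),\qquad \rho_2=p(\al_1+\al_2)p(\al_2+\al_3),\qquad \rho_3=p(\al_2)p(\al_1+\al_2+\al_3).
\]
The two roots in each product are orthogonal. Hence $\chi(1,3)$, $\chi(12,23)$ and $\chi(2,123)$ equal $(-1)^{\rho_1}$, $(-1)^{\rho_2}$ and $(-1)^{\rho_3}$.

\begin{lemma}\label{signs}
Take a row of the following table, where rows (a) and (b) refer to both types and the others to type B. If $u=cv$ in $U$, then $c$ has the value shown.
\[
\begin{array}{c|ll|l|ll|l}
&u&v&w&\varphi_w(u)&\varphi_w(v)&c\\\hline
\mathrm{(a)}&e_{1(23)}&e_{(12)3}&123&1&1&1\\
\mathrm{(b)}&e_{(21)3}&e_{(23)1}&123&-\chi(2,1)&-\chi(23,1)&(-1)^{\rho_1}\\
\mathrm{(c)}&e_{1((23)3)}&e_{((12)3)3}&1233&1&1&1\\
\mathrm{(d)}&e_{((21)3)3}&e_{((23)3)1}&1233&-\chi(2,1)&-\chi(233,1)&1\\
\mathrm{(e)}&e_{(1(23))(23)}&e_{2(((12)3)3)}&12332&-\chi(2,3)&-\chi(2,1233)&(-1)^{\rho_3}\\
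\mathrm{(f)}&e_{(21)((23)3)}&e_{(23)((23)1)}&12332&\xi\chi(2,1)\chi(23,3)&\xi\chi(23,1)\chi(23,123)&(-1)^{\rho_1+\rho_2}\\
\mathrm{(g)}&e_{((23)3)(21)}&e_{2(3(3(21)))}&23321&1&1&1
\end{array}
\]
Here $\xi=-\chi(2,3)$, and the common factor $\kappa^{-1}$ is omitted in rows (c)--(g).
\end{lemma}
\begin{proof}
By Lemma \ref{word} these $\varphi_w$ are defined on $U$; note that $\varphi_{23321}=\varphi_{12332}\circ\sigma$. In each bracket $[x,y]=xy-\chi(x,y)yx$ only one of the two terms can produce the required word. This gives the entries, and $c=\varphi_w(u)/\varphi_w(v)$.
\end{proof}

\section{The 3D operators}\label{s3}
Following \cite{Y}, we name the rank 2 transition matrices with $s_2=1$ by the parities of the simple roots:
\[
\begin{array}{c|cccc}
(p(\al_1),p(\al_2))&(0,0)&(0,1)&(1,0)&(1,1)\\\hline
\text{type A}&\oR&\oL&\oM&\oN\\
\text{type B}&\oJ&\oZ&\oX&\oY
\end{array}
\]
For $s_2=-1$ the bilinear form on the weights changes sign. This replaces $q$ by $q^{-1}$, which we indicate by a bar. That $\oR$ and $\oJ$ are the known 3D R and 3D J is the theorem of \cite{Ser,KOY}. We quote it, as \cite{Y} does, only to identify the names. The 3D Z is by definition a transition matrix.

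In rank 3 we use two abbreviations.
\begin{itemize}
\item $T^{abc}$ is the type A matrix with parities $(p_a+p_b,\,p_b+p_c)$, evaluated at $q^{s_b}$. It is $T_\Psi$ for $(\ga_1,\ga_2)=(\ep_a\mp\ep_b,\ \pm\ep_b+\ep)$, where $\ep$ is $\ep_c$ or $-\ep_c$.
\item $K^{ab}$ is the type B matrix with parities $(p_a+p_b,\,p_b)$, evaluated at $q^{s_b}$. It is $T_\Psi$ for $(\ga_1,\ga_2)=(\ep_a-\ep_b,\ \ep_b)$.
\end{itemize}
Subscripts indicate the tensor factors on which an operator acts.

\section{PBW bases of type A and tetrahedron equation}\label{s4}
\subsection{Transition matrices of rank 2}
Here $s_2=1$ and $[k]=(q^k-q^{-k})/(q-q^{-1})$. Equation \eqref{T} reads
\[
e_2^{(a)}e_{12}^{(b)}e_1^{(c)}=\sum_{i,j,k} T^{a,b,c}_{i,j,k}\,e_1^{(k)}e_{21}^{(j)}e_2^{(i)}.
\]

\begin{theorem}[\cite{Y}]\label{rk2A}
We have $\oM^{a,b,c}_{i,j,k}=\oL^{c,b,a}_{k,j,i}$. The nonzero elements of $\oL$ and $\oN$ are
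\begin{gather*}
\oL^{0,0,c}_{0,0,c}=\oL^{1,1,c}_{1,1,c}=\oL^{1,0,c}_{0,1,c-1}=1,\quad
\oL^{1,0,c}_{1,0,c}=q^c,\quad \oL^{0,1,c}_{0,1,c}=-q^{c+1},\quad \oL^{0,1,c}_{1,0,c+1}=1-q^{2c+2},\\
\oN^{0,b,1}_{0,b,1}=\oN^{1,b,0}_{1,b,0}=1,\quad \oN^{0,b,0}_{0,b,0}=q^b,\quad \oN^{1,b,1}_{1,b,1}=-q^{b+1},\quad
\oN^{0,b,0}_{1,b-1,1}=q^{b-1}(1-q^2),\quad \oN^{1,b,1}_{0,b+1,0}=[b+1].
\end{gather*}
In particular, $\oL$ is the 3D L of \cite{BS}.
\end{theorem}
\begin{proof}
For $\oL$, the Serre relation can be written as $e_{21}e_1=q^{-1}e_1e_{21}$, or as $e_{12}e_1=qe_1e_{12}$. Also $e_2e_1=qe_1e_2+e_{21}$ and $e_{12}=(1-q^2)e_1e_2-qe_{21}$. Hence
\[
e_2e_1^{(c)}=q^ce_1^{(c)}e_2+e_1^{(c-1)}e_{21},\qquad
e_{12}e_1^{(c)}=(1-q^{2c+2})e_1^{(c+1)}e_2-q^{c+1}e_1^{(c)}e_{21}.
\]
Multiplying the Serre relation by $e_2$ on either side shows that $e_2e_{12}=e_2e_1e_2=e_{21}e_2$ commutes with $e_1$. This gives $\oL$. Exchanging the indices $1,2$ and applying $\sigma$ gives $\oM$.

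For $\oN$ we argue as in \cite{Y}. Put $u=e_1e_2$ and $v=e_2e_1$, so that $uv=vu=0$. For $b\ge1$ we have $e_{12}^b=u^b+q^bv^b$, $e_{21}^b=v^b+q^bu^b$ and $e_1e_{21}^{b-1}e_2=u^b$. Therefore
\begin{gather*}
e_{12}^b=q^be_{21}^b+(1-q^{2b})e_1e_{21}^{b-1}e_2,\qquad e_2e_{12}^be_1=e_{21}^{b+1}-q^{b+1}e_1e_{21}^be_2,\\
e_2e_{12}^b=e_{21}^be_2,\qquad e_{12}^be_1=e_1e_{21}^b .
\end{gather*}
These also hold for $b=0$. Now divide by $[b]!$.
\end{proof}

\subsection{Transition matrices of rank 3 and tetrahedron equation}
Number the roots $1,\dots,6$ in the standard order:
\[
\ep_3-\ep_4,\quad\ep_2-\ep_4,\quad\ep_2-\ep_3,\quad\ep_1-\ep_4,\quad\ep_1-\ep_3,\quad\ep_1-\ep_2.
\]
We start from $(E_1,\dots,E_6)=(e_3,e_{23},e_2,e_{(12)3},e_{12},e_1)$ and apply Proposition \ref{move} seven times. Each row below shows the current order with the block in square brackets, and the values $\theta(\ep_a)$ of an adapted functional. It also shows the row of Lemma \ref{signs} that determines $c_\be$. If no row is named, then $\iota(e_\be)$ and $E_\be$ are the same expression. A block of length two has type $A_1\times A_1$ and changes no vector.
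\[
\begin{array}{l|l|l|c|l|l}
\text{order}&\theta&x_1,x_2&c_\be&\text{new vector}&\text{matrix}\\\hline
12[34]56&(0,-1,-1,0)&&&&(-1)^{\rho_3n_3n_4}\\
124[356]&(0,0,0,1)&e_1,e_2&&E_5=e_{21}&T^{123}\\
1[246]53&(0,0,-1,0)&e_1,e_{23}&\mathrm{(a)}&E_4=e_{(23)1}&T^{124}\\
{}[16]4253&(1,1,0,0)&&&&(-1)^{\rho_1n_1n_6}\\
614[25]3&(0,1,0,1)&&&&(-1)^{\rho_2n_2n_5}\\
6[145]23&(0,1,0,0)&e_{21},e_3&\mathrm{(b)}&E_4=e_{3(21)}&(-1)^{\rho_1n_4}T^{134}\\
654[123]&(-1,0,0,0)&e_2,e_3&&E_2=e_{32}&T^{234}
\end{array}
\]
At the end the order is reversed and every $E_\be$ equals $\sigma(e_\be)$. So the transition matrix $T$ of $U$ is the product of the last column, taken from top to bottom. Put
\[
S=(-1)^{\rho_1(n_1n_6+n_4)+\rho_2n_2n_5},\qquad S'=(-1)^{\rho_3n_3n_4}.
\]
The product is then the right-hand side of \eqref{mainA} below. All its factors are involutions, so its inverse is the left-hand side. Since $T=T^{-1}$, we have proved the following theorem.

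\begin{theorem}[{\cite[\S4.3]{Y}}]\label{thmA}
For every Dynkin diagram of type A and rank 3,
\begin{equation}\label{mainA}
T^{234}_{123}\,T^{134}_{145}\,S\,T^{124}_{246}\,T^{123}_{356}\,S'
=S'\,T^{123}_{356}\,T^{124}_{246}\,S\,T^{134}_{145}\,T^{234}_{123},
\end{equation}
and both sides equal the transition matrix of $U$.
\end{theorem}

In \cite{Y} the equation is written in components, and its factors are defined by \eqref{T} with $e_1,e_2$ replaced by pairs of composite root vectors. These pairs are the $(x_1,x_2)$ of the table and their images under $\sigma$. Since $\sigma\iota\sigma$ is a homomorphism sending $e_i$ to $\sigma x_i$, a pair and its image have the same matrix. So the factors in \cite{Y} are exactly those of \eqref{mainA}.

\begin{corollary}
The six cases of \cite{Y} are as follows. In the first three there are no sign factors.
\[
\begin{array}{cc|cccc|c}
p_1p_2p_3p_4&s&T^{234}&T^{134}&T^{124}&T^{123}&\rho_1,\rho_2,\rho_3\\\hline
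0000&+&\oR&\oR&\oR&\oR&0,0,0\\
0001&+&\oL&\oL&\oL&\oR&0,0,0\\
0010&+&\bar\oN&\bar\oN&\oR&\oL&0,0,0\\
0011&+&\bar\oM&\bar\oM&\oL&\oL&0,1,1\\
0110&-&\oL&\oN&\oN&\oM&1,1,0\\
0101&+&\oN&\oL&\bar\oM&\bar\oN&1,0,1
\end{array}
\]
\end{corollary}

\section{PBW bases of type B and 3D reflection equation}\label{s5}
\subsection{Transition matrices of rank 2}
Let $s_2=1$ and let $\al_1$ be isotropic. Put $t=\chi(\al_1,\al_2)$, so that $t=q$ for $\oX$ and $t=-q$ for $\oY$. In both cases $\chi(\al_2,\al_2)=t^{-1}$. Write
\[
x=e_1,\quad e=e_2,\quad y=e_{21},\quad z=\kappa e_{2(21)},\qquad
(a)=\frac{1-t^a}{1-t},\quad \la n\ra=\frac{1-(-t)^n}{1+t}.
\]
The basis vectors on the right of \eqref{T} are
\begin{equation}\label{norm}
\sigma(e^{(a,b,c,d)})=\frac{x^dy^cz^be^a}{\kappa^b\prod_{k=1}^aq^{(1-k)/2}(k)\ \prod_{k=1}^c(-t/q)^{k-1}q^{(1-k)/2}\la k\ra},\qquad b,d\in\{0,1\}.
\end{equation}
The matrix of $\sigma$ in this basis is $T$. Clearly $\sigma(e^a)=e^a$. For $n\ge1$ put
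\[
A_0=xy^{n-1},\qquad B=y^n,\qquad C=xy^{n-2}z,\qquad A_2=y^{n-1}z,\qquad A_1=B+t\la n-1\ra C,
\]
where $C$ is absent for $n=1$. The remaining numerators in \eqref{norm} are $A_0e^a$, $Be^a$, $Ce^a$ and $A_2e^a$.

\begin{theorem}\label{rk2B}
Put $V_a=t^a(1-t^2)A_0e^{a+1}-t^a(1+t)A_1e^a-t(a)A_2e^{a-1}$. Then
\begin{align}
\sigma(A_0e^a)&=t^aA_0e^a+(a)A_1e^{a-1}+t^{2-a}\frac{(a)(a-1)}{1+t}A_2e^{a-2},\label{X1}\\
\sigma(A_2e^a)&=t^a(1-t)(1-t^2)A_0e^{a+2}-t^a(1-t^2)A_1e^{a+1}+t^{a+1}A_2e^a,\label{X2}\\
\sigma(Ce^a)&=Ce^a+V_a,\qquad \sigma(Be^a)=Be^a+\la n\ra V_a.\label{X3}
\end{align}
\end{theorem}

After $A_1$ is expanded, each of the four formulae has four terms. With the normalization \eqref{norm}, they are the sixteen families of matrix elements listed in \cite[\S5.2]{Y}, for the 3D X at $t=q$ and for the 3D Y at $t=-q$. For example, the coefficient of $Be^a$ in $\sigma(Be^a)$ is $1-(1-(-t)^n)t^a$.

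\begin{proof}
The map $D=\operatorname{ad}e$ satisfies $D(fg)=(Df)g+\chi(\al_2,f)fDg$. We have $Dx=y$, $Dy=z$, and $Dz=0$ by \eqref{serre}. Applying $D$ repeatedly to $x^2=0$ gives
\[
yx=-txy,\qquad zx=-t^2xz-(1+t)y^2,\qquad zy=-tyz,\qquad z^2=0.
\]
Thus $DB=\la n\ra A_2$ and $DC=A_2$. Since $\la n\ra+t\la n-1\ra=1$, we obtain $DA_0=A_1$, $DA_1=A_2$ and $DA_2=0$. Explicitly,
\[
eA_0=tA_0e+A_1,\qquad eA_1=A_1e+A_2,\qquad eA_2=t^{-1}A_2e .
\]

\emph{The triplet.} By induction on $a$, the element $W_a=e^aA_0$ equals the right-hand side of \eqref{X1}. Now $A_0=x(ex)^{n-1}$ is fixed by $\sigma$, which proves \eqref{X1}. Next,
\[
\sigma(A_1e^a)=W_ae-tW_{a+1}=A_1e^a+V_a,\qquad
\sigma(A_2e^a)=\sigma(A_1e^a)e-\sigma(A_1e^{a+1})=V_ae-V_{a+1}.
\]
The second equation is \eqref{X2}. For $n=1$ the first is \eqref{X3}.

\emph{The singlet.} For $n\ge2$ put $\Omega=A_1-C$. Then $D\Omega=0$, which says that $\Omega$ commutes with $e$. With $u=xe$ and $v=ex$ we have $A_1=v^n-tu^n$ and $C=u^{n-1}v-(1+t)u^n$. Hence
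\[
\Omega=u^n+v^n-u^{n-1}v .
\]
The relation $x(Dz)x=0$ reads $u^2v=uv^2$, so $u^{n-1}v=uv^{n-1}$. As $\sigma$ exchanges $u$ and $v$, it fixes $\Omega$, and hence $\Omega e^a$. Now \eqref{X3} follows from $C=A_1-\Omega$ and $B=\Omega+\la n\ra C$.
\end{proof}

\subsection{Transition matrices of rank 3 and 3D reflection equation}
Number the roots $1,\dots,9$ in the standard order:
\[
\ep_3,\quad\ep_2+\ep_3,\quad\ep_2,\quad\ep_2-\ep_3,\quad\ep_1+\ep_2,\quad\ep_1+\ep_3,\quad\ep_1,\quad\ep_1-\ep_3,\quad\ep_1-\ep_2 .
\]
We start from
\[
(E_1,\dots,E_9)=(e_3,\,e_{(23)3},\,e_{23},\,e_2,\,e_{(((12)3)3)2},\,e_{((12)3)3},\,e_{(12)3},\,e_{12},\,e_1)
\]
and apply Proposition \ref{move} thirteen times. The table is read as in Section \ref{s4}.
{\small
\[
\begin{array}{l|l|l|c|l|l}
\text{order}&\theta&x_1,x_2&c_\be&\text{new vectors}&\text{matrix}\\\hline
123[456]789&(1,-1,-1)&e_{((12)3)3},e_2&&E_5=e_{2(((12)3)3)}&T^{132}\\
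12[36]54789&(1,0,-1)&&&&(-1)^{\rho_2n_3n_6}\\
12635[47]89&(0,-1,-1)&&&&(-1)^{\rho_3n_4n_7}\\
126357[489]&(-1,-1,-1)&e_1,e_2&&E_8=e_{21}&T^{123}\\
126[3579]84&(0,0,-1)&e_1,e_{23}&\mathrm{(e),(a)}&E_5=e_{(23)((23)1)},\ E_7=e_{(23)1}&(-1)^{\rho_3n_5}K^{12}\\
1[269]75384&(1,1,-1)&e_1,e_{(23)3}&\mathrm{(c)}&E_6=e_{((23)3)1}&T^{123}\\
{}[19]6275384&(1,1,0)&&&&(-1)^{\rho_1n_1n_9}\\
916[27]5384&(0,1,-1)&&&&(-1)^{\rho_3n_2n_7}\\
916725[38]4&(-1,0,-1)&&&&(-1)^{\rho_2n_3n_8}\\
9167[258]34&(-1,1,-1)&e_{21},e_{(23)3}&\mathrm{(f)}&E_5=e_{((23)3)(21)}&(-1)^{(\rho_1+\rho_2)n_5}T^{132}\\
9[1678]5234&(0,1,0)&e_{21},e_3&\mathrm{(d),(b)}&E_6=e_{3(3(21))},\ E_7=e_{3(21)}&(-1)^{\rho_1n_7}K^{13}\\
9876[15]234&(-1,1,0)&&&&(-1)^{\rho_1n_1n_5}\\
98765[1234]&(-1,0,0)&e_2,e_3&&E_2=e_{3(32)},\ E_3=e_{32}&K^{23}
\end{array}
\]}%
At the end the order is reversed, and $E_\be=\sigma(e_\be)$ by inspection for every root but the fifth. The vectors $\sigma(e_\be)$ also form a cuspidal system for the reversed order. The functional $\theta=(-2,2,1)$ is adapted to that order and kills only the fifth root. By \eqref{ends} and Lemma \ref{key}(1), the two fifth vectors are proportional. By row (g) of Lemma \ref{signs} they are equal.

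So $T$ is again the product of the last column. A sign may be moved past a matrix that acts on other tensor factors. We collect the signs into
\begin{align*}
S_1&=(-1)^{\rho_2n_3n_6+\rho_3(n_4n_7+n_5)},\\
S_2&=(-1)^{\rho_1(n_1n_9+n_5+n_7)+\rho_2(n_3n_8+n_5)+\rho_3n_2n_7},\\
S_3&=(-1)^{\rho_1n_1n_5}.
\end{align*}
Then $T$ is the left-hand side of \eqref{mainB} below. All factors are involutions and $T=T^{-1}$, so we obtain the following theorem.

\begin{theorem}[{\cite[\S5.3]{Y}}]\label{thmB}
For every Dynkin diagram of type B and rank 3,
\begin{equation}\label{mainB}
\begin{split}
&T^{132}_{456}\,S_1\,T^{123}_{489}\,K^{12}_{3579}\,T^{123}_{269}\,S_2\,T^{132}_{258}\,K^{13}_{1678}\,S_3\,K^{23}_{1234}\\
&\qquad=K^{23}_{1234}\,S_3\,K^{13}_{1678}\,T^{132}_{258}\,S_2\,T^{123}_{269}\,K^{12}_{3579}\,T^{123}_{489}\,S_1\,T^{132}_{456},
\end{split}
\end{equation}
and both sides equal the transition matrix of $U$.
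\end{theorem}

In components this is the equation of \cite{Y}, whose additional parities $\eta_i$ are equal to $\rho_i$. Its factors are attached to the pairs $(x_1,x_2)$ of the table and to their images under $\sigma$. They agree with ours for the reason given after Theorem \ref{thmA}.

\begin{corollary}
The eight diagrams give the following operators. In the first five cases there are no sign factors.
\[
\begin{array}{cc|ccccc|c}
p_1p_2p_3&s&T^{132}&T^{123}&K^{12}&K^{13}&K^{23}&\rho_1,\rho_2,\rho_3\\\hline
000&+&\oR&\oR&\oJ&\oJ&\oJ&0,0,0\\
100&+&\oM&\oM&\oX&\oX&\oJ&0,0,0\\
010&+&\oL&\bar\oN&\bar\oY&\oJ&\oX&0,0,0\\
111&-&\oR&\oR&\oZ&\oZ&\oZ&0,0,0\\
001&+&\bar\oN&\oL&\oJ&\bar\oY&\bar\oY&0,0,0\\
110&-&\bar\oN&\oL&\oZ&\bar\oX&\bar\oX&0,1,1\\
011&-&\oM&\oM&\oY&\oY&\oZ&1,1,0\\
101&-&\oL&\bar\oN&\bar\oX&\oZ&\oY&1,0,1
\end{array}
\]
\end{corollary}

\section{Concluding remarks}
The two tables of moves involve only the reduced root systems. The parities enter through $\chi$, and Lemma \ref{key} does not see them at all. This is why the bosonic equations \eqref{te} and \eqref{re} and all their super versions have one proof.

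The argument also locates the sign factors. The quadratic ones come from exchanging orthogonal odd roots, and the linear ones from rows (b), (e) and (f) of Lemma \ref{signs}. We have not addressed the question, raised in \cite{Y}, of whether they can be removed.

\end{document}
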